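\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\ord}{\mathrm{ord}}
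\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Level raising and anticyclotomic twists at inert primes]{Level raising and anticyclotomic twists of modular forms at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marannino's $p$-adic criterion for the Bloch--Kato Selmer group of an anticyclotomic twist of a modular form to be one-dimensional when $p$ is inert. The proof uses CM points at one auxiliary prime and a computation in a four-dimensional quadratic space. Of the technical hypotheses of the original theorem, it needs only big image.
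\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a newform $f\in S_k(\Gamma_0(N))$, with $k\geq2$ even, and an imaginary quadratic field $K$ whose discriminant $-D_K$ is prime to $N$. Write $N=N^+N^-$, where the prime factors of $N^+$ split in $K$ and those of $N^-$ are inert. We work in the \emph{definite} setting: $N^-$ is a product of an odd number of distinct primes.

Let $p\nmid 6ND_K$ be a prime which is inert in $K$ and at which $f$ is ordinary. Let $\chi$ be an anticyclotomic Hecke character of $K$ (that is, one trivial on $\mathbb{A}_\Q^\times$), of conductor $c\cO_K$ with $(c,pND_K)=1$ and of infinity type $(-j,j)$ with $|j|\geq k/2$. We use the same letter for the associated $p$-adic character of $G_K$. Coefficients are taken in a large enough finite extension $E/\Q_p$ with ring of integers $\cO$. Let $V_f$ be the dual of Deligne's representation, and put
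\[
V_{f,\chi}:=V_f(1-k/2)\otimes\chi^{-1}.
\]
The root number of $L(f/K,\chi,s)$ is $-1$, so one expects the Bloch--Kato Selmer group of $V_{f,\chi}$ to be a line for most $\chi$.

\subsection{Main result}
Let $\Gamma^-$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, and let $\chi_t$ and $\chi^-$ be the tame and wild parts of $\chi$. Let $\Theta^{\mathrm{Heeg}}_\infty(f,\chi_t)\in\cO[\![\Gamma^-]\!]$ be the theta element of Bertolini--Darmon \cite{BD96} and Chida--Hsieh \cite{CH18}, whose definition is recalled in Section~\ref{sec:theta}. The character $\chi^-$ lies outside its range of interpolation.

\begin{ass}\label{ass:big}
The form $f$ has big image at $p$: for a $G_\Q$-stable lattice $T_f\subset V_f$, the image of $G_\Q$ in $\Aut_\cO(T_f)$ contains a conjugate of $\SL_2(\Z_p)$.
\end{ass}

\begin{theorem}\label{thm:main}
In the above setting and under Assumption~\ref{ass:big},
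\[
\chi^-\big(\Theta^{\mathrm{Heeg}}_\infty(f,\chi_t)\big)\neq0\quad\Longrightarrow\quad\dim_E\Sel_{\BK}(K,V_{f,\chi})=1.
\]
\end{theorem}

\begin{rmk}
This contains \cite[Theorem 1.2]{Mar25}. That theorem also assumes that $p\nmid h_K$, that $p>\max\{k-2,j+1\}$ and that $N$ is squarefree, and it puts conditions on the residual representation, on $c$ and on $\chi_t$. We use none of these. Ordinarity is part of the definition of the theta element, and it is in force in \cite{Mar25} from \S3.4 on. The definite setting is that of \cite[\S4.3]{Mar25}; the words ``split'' and ``inert'' are interchanged in the first paragraph of that paper.
\end{rmk}

The idea is to bound a different Selmer group. The theta element governs Greenberg's ordinary Selmer group $\Sel_\ord$, which for $|j|\geq k/2$ is not the Bloch--Kato group. We prove
\begin{equation}\label{eq:plan}
\chi^-\big(\Theta^{\mathrm{Heeg}}_\infty(f,\chi_t)\big)\neq0
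\ \Longrightarrow\ \Sel_\ord(K,V_{f,\chi})=0
\ \Longrightarrow\ \dim_E\Sel_{\BK}(K,V_{f,\chi})=1 .
\end{equation}
The second implication, proved in Section~\ref{sec:galois}, is a statement about three isotropic planes in the four-dimensional space $H^1(K_p,V_{f,\chi})$. The first is a rank zero statement, and it needs only one auxiliary cohomology class modulo each $p^n$. Section~\ref{sec:theta} expresses the theta element modulo $p^n$ through a function $g$ on a finite set. Section~\ref{sec:curves} turns $g$ into a torsor on a Shimura curve. Section~\ref{sec:ERL} obtains the auxiliary class from this torsor and CM points, and Section~\ref{sec:proof} concludes.

\subsection{Relation with earlier work}
The proof in \cite{Mar25} extends the diagonal cycle Euler system of Castella--Do \cite{CD23} to inert $p$ and proves its norm relations. It then uses the reciprocity law of \cite{BSV20}, the construction and factorization of triple product $p$-adic $L$-functions for families of infinite slope \cite{Mar23}, and a non-vanishing theorem for auxiliary $L$-values \cite[Theorem D]{CH18}. The bound on the Selmer group comes from a theory of Jetchev--Nekov\'a\v{r}--Skinner, cited there as forthcoming. None of these ingredients appears here. That approach does give more than the theorem in one respect, since it exhibits a generator of the Selmer group as a diagonal class.

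Our proof of the first implication in \eqref{eq:plan} follows the method of Bertolini--Darmon \cite{BD05}, to whom admissible primes and the first reciprocity law are due. Passing from weight $k$ to weight two and level $p^n$ is an idea of Chida--Hsieh \cite{CH15,CH18}. The divisibility in the main conjecture proved in \cite{CH15} would not suffice for Theorem~\ref{thm:main}: it concerns the trivial tame character, and it assumes residual ramification conditions, $p>k+1$, and $a_p(f)^2\not\equiv1\pmod p$ if $k=2$. We therefore prove what we need directly. Rank zero arguments with one admissible prime, in weight two and for characters of finite order, appear in \cite{LV10} and \cite{Nek12}. Level raising modulo $p^n$ without multiplicity one appears in \cite{Nek12} and \cite{Swe}.

Two devices keep our version short. Lemma~\ref{lem:torsor}, a Kummer-theoretic form of the usual description of component groups, gives the level raising and the reciprocity law together. Lemma~\ref{lem:p} obtains the local condition at $p$ by comparing two signs. We need no Ihara lemma, freeness over Hecke algebras, second reciprocity law or control theorem.

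Comparing Selmer groups through maximal isotropic subspaces is a known technique in the study of parity \cite{PR12,KMR13}. See \cite{BKNO25} for its use at $p$ for representations of rank two.

\section{Galois representations and Selmer groups}\label{sec:galois}

\subsection{Galois representations}
Fix embeddings of $\bar\Q$ in $\mathbb{C}$ and $\bar\Q_p$. We write $\Fr$ for arithmetic Frobenius elements and $\epsilon$ for the cyclotomic character, which has Hodge--Tate weight $1$. Put
\[
r=k/2-1,\qquad T=T_f(-r),\qquad V=T\otimes_\cO E,\qquad W=V\otimes\chi^{-1}=V_{f,\chi},
\]
and let $\rho$ be the action of $G_\Q$ on $T$. Since $\det\rho=\epsilon$, there is a perfect alternating pairing $\langle\,,\rangle\colon T\times T\to\cO(1)$. For primes $q\nmid Np$ put $\lambda_q=\tr\rho(\Fr_q)=q^{-r}a_q(f)$. Deligne's bound gives $\lambda_q\neq q+1$.

We use the following result of Wiles \cite[Theorem 2]{Wil88}. Let $h$ be a normalized cuspidal eigenform of weight at least $2$ and of any level, with $a_p(h)$ a $p$-adic unit. Then the representation on which $\Fr_q$ has trace $a_q(h)$ has, on $G_{\Q_p}$, an unramified quotient of dimension one. For $f$ this gives an exact sequence of $G_{\Q_p}$-modules
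\[
0\to T^+\to T\to T^-\to0,
\]
where inertia acts on $T^+$ by $\epsilon^{r+1}$ and on $T^-$ by $\epsilon^{-r}$. We define $V^\pm$ and $W^\pm$ accordingly.

\begin{lemma}\label{lem:away}
We have $H^1(K_v,W)=0$ for every finite place $v\nmid p$.
\end{lemma}
\begin{proof}
By local duality and the Euler characteristic formula, it is enough to show that $H^0(K_v,V\otimes\chi^{\pm1})=0$. If $\chi$ is ramified at $v$, then $V$ is not, and this is clear. Otherwise $|\chi(\Fr_v)|=1$, while the eigenvalues of $\Fr_v$ on $V^{I_v}$ have absolute value $(\mathrm{N}v)^{1/2}$ or $\mathrm{N}v$, by Deligne's bound and local-global compatibility \cite{Car86}.
\end{proof}

\subsection{Selmer groups and the two local conditions at $p$}
Let $S$ be the set of places dividing $NcpD_K\infty$. In view of Lemma~\ref{lem:away}, the two Selmer groups are
\begin{align*}
\Sel_\ord(K,W)&=\ker\big(H^1(G_{K,S},W)\to H^1(K_p,W^-)\big),\\
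\Sel_\BK(K,W)&=\ker\big(H^1(G_{K,S},W)\to H^1(K_p,W)/H^1_f(K_p,W)\big).
\end{align*}
We recall from \cite[Proposition 3.8, Corollary 3.8.4]{BK90} two facts about a crystalline representation $M$ of a $p$-adic field $L$. The groups $H^1_f(L,M)$ and $H^1_f(L,M^\vee(1))$ are exact annihilators of each other, and there is a functorial exact sequence
\begin{equation}\label{eq:BK}
0\to H^0(L,M)\to D_{\mathrm{cris}}(M)\to D_{\mathrm{cris}}(M)\oplus D_{\mathrm{dR}}(M)/\mathrm{Fil}^0\to H^1_f(L,M)\to0 .
\end{equation}

\begin{proposition}\label{prop:planes}
If $\Sel_\ord(K,W)=0$, then $\dim_E\Sel_\BK(K,W)=1$.
\end{proposition}
\begin{proof}
On $\Ind_K^\Q\chi^{-1}$, the group $G_K$ acts by $\diag(\chi^{-1},\chi)$ and complex conjugation exchanges the two coordinates. This representation is therefore orthogonal, and $\bW=V\otimes\Ind_K^\Q\chi^{-1}$ has a perfect alternating pairing with values in $E(1)$. Hence the Tate pairing $(\,,)$ on
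\[
\cH:=H^1(\Q_p,\bW)=H^1(K_p,W)
\]
is perfect and \emph{symmetric}.

Put $\bW^\pm=V^\pm\otimes\Ind_K^\Q\chi^{-1}$. The Hodge--Tate weights of $\bW^+$ are $k/2\pm j$, and those of $\bW^-$ are $1-k/2\pm j$. As $j\neq0$, the characters $W^\pm$ of $G_{K_p}$ are neither trivial nor cyclotomic, so their $H^0$ and $H^2$ vanish. We obtain an exact sequence
\[
0\to H^1(\Q_p,\bW^+)\to\cH\to H^1(\Q_p,\bW^-)\to0
\]
of spaces of dimensions $2$, $4$, $2$. Consider the following three totally isotropic planes in $\cH$:
\begin{enumerate}[(i)]
\item $\cH_\ord=H^1(\Q_p,\bW^+)$, which is isotropic because $\bW^+$ is;
\item $\cH_f=H^1_f(\Q_p,\bW)$, which is its own annihilator;
\item the image $\cH_\gl$ of $H^1(G_{K,S},W)=H^1(G_{\Q,S},\bW)$, which is its own annihilator by Poitou--Tate duality and Lemma~\ref{lem:away}.
\end{enumerate}
Since $\bW$ is crystalline, \eqref{eq:BK} shows that $\cH_f$ maps onto $H^1_f(\Q_p,\bW^-)$. The latter space is a line, because $|j|\geq k/2$ means that exactly one weight of $\bW^-$ is positive. So $\cH_f\cap\cH_\ord$ is a line $Ex$.

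The hypothesis says that $H^1(G_{K,S},W)$ injects into $\cH$ and that $\cH=\cH_\gl\oplus\cH_\ord$. Choose an element $y+z$ of $\cH_f$ with $0\neq y\in\cH_\gl$ and $z\in\cH_\ord$. Then
\[
0=(y+z,x)=(y,x),\qquad 0=(y+z,y+z)=2(y,z).
\]
The annihilator of $y$ in $\cH_\ord$ is a line, so $z\in Ex$. Hence $\cH_f=Ex\oplus Ey$, and $\Sel_\BK(K,W)\cong\cH_f\cap\cH_\gl=Ey$.
\end{proof}

\subsection{Consequences of big image}
For $p\geq5$ the group $\SL_2(\Z_p)$ is topologically perfect. So Assumption~\ref{ass:big} implies that $\rho(G_{K^\ab})$ contains a conjugate of $\SL_2(\Z_p)$. In particular, $\rho(G_{K^\ab})$ contains $-1$ and spans $\End_\cO(T)$.

\begin{lemma}\label{lem:gamma0}
There are an element $\gamma_0\in G_\Q\smallsetminus G_K$ and a basis $e_1,e_2$ of $T$ such that $\rho(\gamma_0)=\diag(1,d)$, with $d\in\Z_p^\times$ and $d^2\not\equiv1\pmod p$.
\end{lemma}
\begin{proof}
The residual image $\bar G$ of $\rho$ is irreducible and has order divisible by $p\geq5$. By Dickson's theorem \cite[II.8.27]{Hup67}, after conjugation we have $\SL_2(\F)\subset\bar G\subset\bar\F_p^\times\GL_2(\F)$ for some finite field $\F$. Let $h\in\bar G$ be the image of an inertia element at $p$ such that $x=\det h$ generates $\F_p^\times$. Since $\det h\in\F$, we have $h^2\in\GL_2(\F)$. If $p=5$, then $\tr h=x^{-r}(1+x^{2r+1})\in\F_5^\times$, so $h$ itself lies in $\GL_2(\F)$. Put $\bar d=x^2$ if $p>5$ and $\bar d=x$ if $p=5$. Then $\bar d^2\neq1$, and $\bar G$ contains every matrix in $\GL_2(\F)$ of determinant $\bar d$, in particular $\diag(1,\bar d)$.

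A lift of this element to $\rho(G_\Q)$ is diagonalizable over $\cO$ by Hensel's lemma. Its $p^m$-th powers converge to $\diag(1,d)$, where $d$ is the Teichm\"uller lift of $\bar d$, so $\diag(1,d)=\rho(\gamma_0)$ for some $\gamma_0$. Finally, $\rho$ is unramified at the primes dividing $D_K$. Multiplying by an inertia element at such a prime if necessary, we get $\gamma_0\notin G_K$.
\end{proof}

We fix $\gamma_0$, $d$, $e_1$ and $e_2$ from now on.

\begin{lemma}\label{lem:gamma}
Let $s\colon G_K\to W$ be a continuous cocycle with nonzero class. There is $\gamma\in G_\Q\smallsetminus G_K$ such that $\rho(\gamma)=\diag(1,d)$ and the $e_1$-coordinate of $s(\gamma^2)$ is nonzero.
\end{lemma}
\begin{proof}
The subgroup $H=\ker\rho\cap\ker\chi$ of $G_K$ is normal in $G_\Q$. A central element of $G_K/H$ acts on $W$ by $-1$, so $H^1(G_K/H,W)=0$. Thus $s|_H$ is a nonzero $G_K$-equivariant homomorphism to $V\otimes\chi^{-1}$. Likewise $s'(h)=\rho(\gamma_0)^{-1}s(\gamma_0h\gamma_0^{-1})$ is a nonzero equivariant homomorphism from $H$ to $V\otimes\chi$. These two representations are irreducible, and their determinants differ because $\chi$ has infinite order. So the values of $(s,s')$ on $H$ span $V\oplus V$. For $h\in H$ we have
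\[
s\big((h\gamma_0)^2\big)=s(h)+\rho(\gamma_0)s'(h)+s(\gamma_0^2).
\]
The $e_1$-coordinate of this vector is therefore a nonconstant function of $h$, and we take $\gamma=h\gamma_0$ for a suitable $h$.
\end{proof}

The next lemma and the argument for it are due to Boston--Lenstra--Ribet \cite{BLR91}. We include the proof because we need coefficients in $\cO$.

\begin{lemma}\label{lem:BLR}
Let $M$ be an $\cO[G_\Q]$-module killed by $\sigma^2-\tr\rho(\sigma)\sigma+\det\rho(\sigma)$ for all $\sigma\in G_\Q$. Then $M\cong T\otimes_\cO M_0$ for an $\cO$-module $M_0$ with trivial action.
\end{lemma}
\begin{proof}
Let $*$ be the anti-involution of $\cO[G_\Q]$ with $\sigma^*=\det\rho(\sigma)\sigma^{-1}$. Let $\mathcal R$ be the quotient of $\cO[G_\Q]$ by the relations $x+x^*=\tr\rho(x)$. It inherits $*$, acts on $M$, and maps onto $\End_\cO(T)$, with kernel $\mathfrak a$ say. By Morita equivalence it suffices to show that $\mathfrak a=0$.

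For $x\in\mathfrak a$ and $y\in\mathcal R$ we have $xy=-(xy)^*=y^*x$. Hence $xyz=z^*y^*x=xzy$ for all $y,z\in\mathcal R$. So $\mathfrak a\mathfrak c=0$, where $\mathfrak c$ is the two-sided ideal generated by the commutators $yz-zy$. The ideal $\mathfrak c$ is stable under $*$ and maps onto $\End_\cO(T)$, so it contains an element $u$ with $\tr\rho(u)=1$. Then $1=u+u^*\in\mathfrak c$, and $\mathfrak a=0$.
\end{proof}

\section{The $p$-adic $L$-function}\label{sec:theta}

\subsection{Theta elements}
We recall the construction of \cite[\S\S2 and 4]{CH18}. It is written there for $c=1$, and the formula is the same in general. We absorb the conjugating elements used there into the choice of the Eichler order; every choice is allowed below.

Let $B\supset K$ be the definite quaternion algebra of discriminant $N^-$. Let $R\subset B$ be an Eichler order of level $N^+$ with $R\cap K=\Z+c\cO_K$, and identify $R_p$ with $M_2(\Z_p)$. In $B_p^\times$ put
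\[
\delta=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad
u_i=\begin{pmatrix}p&i\\0&1\end{pmatrix}\quad(0\leq i<p),\qquad
w=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Hecke operators act on points by right translation, for instance $U_p[x]=\sum_i[xu_i]$ and $w[x]=[xw]$. They act on functions and on cohomology by transposition.

Let $\GL_2(\Q_p)$ act on homogeneous polynomials $P\in E[\sx,\sy]$ of degree $2r$ by $uP=\det(u)^{-r}P((\sx,\sy)u)$. Let $\alpha\in\cO^\times$ be the unit root of the Hecke polynomial of $f$ at $p$. The $p$-adic avatar of the $p$-stabilized Jacquet--Langlands transfer of $f$ is a family of functions $\phi_P\colon B^\times\backslash\hat B^\times/\hat\Q^\times\to E$, linear in $P$, such that
\begin{equation}\label{eq:phi}
\phi_P(xu)=\phi_{u_pP}(x),\qquad T_q\phi_P=\lambda_q\phi_P,\qquad p^r\sum_i\phi_{u_i^{-1}P}(xu_i)=\alpha\,\phi_P(x).
\end{equation}
Here $q\nmid Np$, and $u$ is any element of $\hat R^\times$ whose $p$-component $u_p$ is upper triangular modulo $p$. We scale $\phi$ so that $\phi_P$ takes values in $\cO$ whenever $P\in\cO[\sx,\sy]$.

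As $p$ is inert, the vector $(1,0)$ is a basis of $\Z_p^2$ over $\cO_{K,p}$. Let $Q\in\Z_p[\sx,\sy]$ be the resulting norm form, so that $Q(1,0)=1$ and $Q^r$ spans the line fixed by $K_p^\times$. Put $\varphi(x)=\phi_{x_p^{-1}Q^r}(x)$. Let $H_n$ be the ring class field of conductor $cp^n$, let $\cG_n=\Gal(H_n/K)$, and let $a\mapsto\sigma_a$ be the Artin map on $\hat K^\times$. The elements
\[
\Theta_n=(p^r/\alpha)^n\sum_{\sigma_a\in\cG_n}\varphi(a\delta^n)\,\sigma_a\qquad(n\geq1)
\]
are compatible under projection and define $\Theta_\infty\in\cO[\![\cG_\infty]\!]$, where $\cG_\infty=\varprojlim\cG_n$.

Choose a splitting $\cG_\infty\cong\Delta\times\Gamma^-$ with $\Delta$ finite, and write $\chi=(\chi_t,\chi^-)$. Up to a nonzero normalizing constant, $\Theta^{\mathrm{Heeg}}_\infty(f,\chi_t)$ is obtained from $\Theta_\infty$ by applying $\chi_t$ to $\Delta$. The hypothesis of Theorem~\ref{thm:main} thus reads $\chi(\Theta_\infty)\neq0$.

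\subsection{Reduction modulo $p^n$}
Put $\cO_n=\cO/p^n\cO$, $g=\phi_{\sx^{2r}}$ and
\[
\cU_n=\big\{u\in\hat R^\times: u_p\equiv\begin{psmallmatrix}z&*\\0&z\end{psmallmatrix}\bmod p^n\text{ for some }z\in\Z_p^\times\big\}.
\]
A matrix multiplication shows that
\begin{equation}\label{eq:optimal}
\delta^{-n}\,(\hat\Z+cp^n\hat\cO_K)^\times\,\delta^n\subset\cU_n .
\end{equation}
For $a\in(\hat\Z+cp^n\hat\cO_K)^\times$ we have $\chi(\sigma_a)=(a_p/\bar a_p)^{\pm j}\equiv1\pmod{p^n}$. So $\chi$ modulo $p^n$ factors through $\cG_n$.

\begin{lemma}\label{lem:g}
The function $g$ modulo $p^n$ is right invariant under $\cU_n$. It satisfies
\begin{equation}\label{eq:eigen}
T_qg=\lambda_qg\quad(q\nmid Np),\qquad U_pg=\alpha g,\qquad wg=(-1)^rg,
\end{equation}
and
\[
\sum_{\sigma_a\in\cG_n}\chi(\sigma_a)\,g(a\delta^n)\equiv\alpha^n\chi(\Theta_\infty)\pmod{p^n}.
\]
\end{lemma}
\begin{proof}
The group $\cU_n$ fixes $\sx^{2r}$ modulo $p^n$. Moreover $u_i\sx^{2r}=p^r\sx^{2r}$ and $w\sx^{2r}=(-1)^r\sx^{2r}$. With \eqref{eq:phi}, this gives the invariance and \eqref{eq:eigen}. The congruence follows from
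\[
p^{nr}(a_p\delta^n)^{-1}Q^r=Q(\sx,p^n\sy)^r\equiv\sx^{2r}\pmod{p^n}.\qedhere
\]
\end{proof}

\section{Shimura curves and their cohomology}\label{sec:curves}

\begin{defi}
A prime $\ell\nmid NcpD_K$, together with a place of $\bar\Q$ above it, is \emph{$n$-admissible} if $\Fr_\ell\notin G_K$ and $\rho(\Fr_\ell)\equiv\diag(1,d)\pmod{p^n}$ in the basis $e_1,e_2$.
\end{defi}

In this section and the next we fix $n\geq1$ and an $n$-admissible prime $\ell$. Then $\ell$ is inert in $K$, and
\begin{equation}\label{eq:adm}
p\nmid\ell^2-1,\qquad\lambda_\ell\equiv\ell+1\pmod{p^n}.
\end{equation}
Put $F=K_\ell$. Since $\ell\cO_K$ splits completely in $H_n$, we have $H_n\subset F$. The valuation of $F$ induces a map $v\colon H^1(F,\cO_n(1))=F^\times\otimes\cO_n\to\cO_n$.

\subsection{Shimura curves}
Write $\hat B^\times=B_\ell^\times\times G$ and $\cU_n=R_\ell^\times\times\cU$, and put $Z=\prod_{q\neq\ell}\Z_q^\times\subset\cU$. Let $B'$ be the indefinite quaternion algebra of discriminant $N^-\ell$, and identify $\hat B'$ with $\hat B$ away from $\ell$. For an open subgroup $\cU'$ with $Z\subset\cU'\subset\cU$, let $X_{\cU'}/\Q$ be the Shimura curve of $B'$ whose level is $\cU'$ away from $\ell$ and maximal at $\ell$. The group $G$ acts on this tower on the right, and its centre acts trivially.

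Put $X=X_\cU$ and $J=\Pic^0(X)$. We use the following standard facts, for which see \cite[\S1]{Nek07}.
\begin{enumerate}[(a)]
\item The reduced norm identifies the set of geometric components of $X$ with $\F_p^\times/\F_p^{\times2}$. For $q\equiv1\pmod p$, the correspondence $T_q$ preserves each of them.
\item At primes $q\nmid Np\ell$, the variety $J$ has good reduction, and $\Fr_q^2-T_q\Fr_q+q=0$ on its Tate module $\Ta_p(J)$.
\item As a Hecke and Galois module, $\Ta_p(J)\otimes\bar\Q_p=\bigoplus_\Pi(\Pi^{\cU})^\vee\otimes V_\Pi$. Here $\Pi$ runs over the automorphic representations of $B'^\times$ which correspond to cusp forms of weight two and trivial character, $\Pi^\cU$ denotes the vectors fixed by the level of $X$, and $V_\Pi$ is the associated two-dimensional representation, of determinant $\epsilon$.
\end{enumerate}

We also use the theorem of \v{C}erednik--Drinfeld \cite[III.5]{BC91}, in the following form. The curve $X_{\cU'}\otimes F$ has a flat projective model $\cX_{\cU'}$ over $\cO_F$ with formal completion
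\begin{equation}\label{eq:CD}
B^\times\backslash\big(\hat\Omega_{\cO_F}\times\Z/2\Z\times G/\cU'\big),
\end{equation}
compatibly with change of $\cU'$ and with the action of $G$. Here $\hat\Omega$ is Drinfeld's formal upper half plane for $\Q_\ell$, and $B^\times$ acts on $\Z/2\Z$ through the $\ell$-adic valuation of the reduced norm.

An element of finite order of $B^\times/\Q^\times$ has order dividing $4$ or $6$, while the $p$-component of $\cU$ is pro-$p$ modulo scalars. So \eqref{eq:CD} is a disjoint union of quotients of $\hat\Omega_{\cO_F}$ by discrete groups which act freely on the Bruhat--Tits tree and preserve the parity of vertices. Consequently $\cX_{\cU'}$ is regular and semistable, and the maps in the tower are finite \'etale. The special fibre consists of projective lines over $\F_{\ell^2}$, each of which meets the others in $\ell+1$ rational nodes.

Forgetting the factor $\Z/2\Z$ maps the set of these lines to
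\[
\Sigma_{\cU'}=B^\times\backslash\hat B^\times/R_\ell^\times\cU',
\]
compatibly with the action of $G$. If a line lies over $x$, then its $\ell+1$ neighbours, counted with multiplicity, lie over the points of $T_\ell[x]$.

\subsection{Torsors and harmonic functions}
Let $\cV$ be the set of lines in the special fibre $\cX_0$ of $\cX=\cX_\cU$. A function $h$ on $\cV$ is \emph{harmonic} if $\sum_{C'\sim C}h(C')=(\ell+1)h(C)$ for all $C$, the sum running over the neighbours of $C$. By Lemma~\ref{lem:g} and \eqref{eq:adm}, the function $g$ pulls back from $\Sigma_\cU$ to a harmonic function $g\colon\cV\to\cO_n$.

\begin{lemma}\label{lem:torsor}
There is a class $\xi\in H^1_{\text{\rm\'et}}(X_F,\cO_n(1))$ with the following properties.
\begin{enumerate}[(i)]
\item It is an eigenvector of $T_q$ $(q\nmid Np\ell)$, $U_p$ and $w$, with the eigenvalues in \eqref{eq:eigen}.
\item If $y\in X(F)$ reduces to a point of the line $C$, then $v(y^*\xi)=g(C)$.
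\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=p^n$. On each of the regular schemes $\cX$ and $X_F$, Kummer theory identifies $H^1(-,\mu_m)$ with the group of invertible rational functions whose divisor is divisible by $m$, modulo $m$-th powers. Let $\partial$ record the orders of such a function along the lines $C\in\cV$. We get an exact sequence
\[
H^1(\cX,\mu_m)\to H^1(X_F,\mu_m)\xrightarrow{\ \partial\ }(\Z/m\Z)^{\cV}\to\Pic(\cX)/m,
\]
where the last map sends $h$ to the class of $\sum h(C)C$.

By proper base change, $H^i(\cX,\mu_m)=H^i(\cX_0,\mu_m)$. For $i\leq1$, the group $H^i(\cX_0\otimes\bar\F_\ell,\mu_m)$ is the cohomology of the dual graph with coefficients in $\mu_m$. The Frobenius of $\F_{\ell^2}$ acts on it by $\ell^2$, so by \eqref{eq:adm} it has no invariants and no coinvariants. The Hochschild--Serre spectral sequence now gives $H^1(\cX,\mu_m)=0$ and the second of the injections
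\[
\Pic(\cX)/m\hookrightarrow H^2(\cX,\mu_m)\hookrightarrow H^2(\cX_0\otimes\bar\F_\ell,\mu_m)=(\Z/m\Z)^{\cV}.
\]
Their composite records the degrees on the lines. The degree of $\sum h(C')C'$ on $C$ is $\sum_{C'\sim C}h(C')-(\ell+1)h(C)$. Hence \emph{$\partial$ is an isomorphism onto the harmonic functions}.

This remains true after tensoring with the free $\Z/m\Z$-module $\cO_n$, and we set $\xi=\partial^{-1}(g)$. The map $\partial$ commutes with pullback and norm along the finite \'etale maps of the tower. It therefore commutes with the Hecke operators away from $\ell$, which proves (i).

For (ii), the section of $\cX$ through $y$ meets the special fibre at a smooth point. The local ring there is factorial, and $\ell$ is an equation of $C$ in it. A class $\eta\in H^1(X_F,\mu_m)$ is thus represented near that point by $\ell^{\partial\eta(C)}$ times a unit, whence $v(y^*\eta)=\partial\eta(C)$.
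\end{proof}

\subsection{CM points}
The following description is well known; compare \cite[\S5]{BD98}. We deduce it from the equivariance of \eqref{eq:CD}.

\begin{lemma}\label{lem:CM}
There is a point $y\in\varprojlim X_{\cU'}(K^\ab)$ such that the images $y(b)\in X$ of its translates $yb$, for $b\in G$, have the following properties.
\begin{enumerate}[(i)]
\item $\sigma_a\,y(b)=y(ab)$ for all $a\in\hat K^\times$ with $a_\ell=1$.
\item $y(b)$ lies in $X(F)$ and reduces to a line over the class of $b$ in $\Sigma_\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
All primes dividing $N^-\ell$ are inert, so there is an embedding $\iota\colon K\to B'$. By Shimura's reciprocity law, one of the two fixed points of $\iota(K^\times)$ in $\mathbb{C}\smallsetminus\mathbb{R}$ defines a point $x$ of the tower with $\sigma_ax=x\,\iota(a)$ for all $a\in\hat K^\times$. (The other gives $\iota(\bar a)$, which is $\iota(a)^{-1}$ modulo the centre. So the normalization of the Artin map plays no role.) The group $\iota(K_\ell^\times)=\Q_\ell^\times\iota(\cO_{K,\ell}^\times)$ acts trivially on the tower. Thus $x$ is rational over $F$, and we may regard $\iota(a)$ as an element of $G$.

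The reduction of $x$ determines an element of $\varprojlim\Sigma_{\cU'}=B^\times\backslash\hat B^\times/R_\ell^\times Z$. Represent it by $(h_\ell,h)\in B_\ell^\times\times G$. Choose $t\in\cO_K$ with nonzero trace and with residue modulo $\ell$ outside $\F_\ell$. As $\sigma_t=1$, we have $x\iota(t)=x$. So there are $\beta\in B^\times$ and $z\in Z$ with
\[
h\,\iota(t)\,h^{-1}=z\beta,\qquad \beta h_\ell\in h_\ell R_\ell^\times .
\]
Taking traces shows that $z$ is rational. Then $z\beta\in B^\times$ has the same minimal polynomial as $t$. By Skolem--Noether, we may change the representative so that $z\beta=t$. It follows that $h\iota(a)h^{-1}=a$ away from $\ell$ for every $a$, and that $t$ fixes the vertex $h_\ell$ of the tree. The only vertex fixed by $t$ is that of $R_\ell$, so we may take $h_\ell=1$. The point $y=xh^{-1}$ has the required properties.
\end{proof}

\section{The auxiliary class and its reciprocity law}\label{sec:ERL}

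\subsection{Construction of the class}
Write $\Kum\colon J(L)\to H^1(L,\Ta_p(J))$ for the Kummer map over a field $L$. The group $G_F$ acts on $T/p^n$ through $\Fr_\ell^2=\diag(1,\ell^2)$. It fixes $e_1$, so $\langle-,e_1\rangle\colon T/p^n\to\cO_n(1)$ is $G_F$-equivariant.

\begin{proposition}\label{prop:pi}
There is a $G_\Q$-equivariant map $\pi\colon\Ta_p(J)\to T/p^n$ such that $\pi U_p=\alpha\pi$, $\pi w=(-1)^r\pi$, and
\[
v\langle\pi_*\Kum(D),e_1\rangle=\sum m_i\,g(b_i)
\]
for every divisor $D=\sum m_i\,y(b_i)$ on $X_F$ of degree zero on each geometric component.
\end{proposition}
\begin{proof}
The image of $\xi$ in $H^1(X_{\bar F},\cO_n(1))=\Hom(J[p^n],\cO_n(1))$ is a $G_F$-equivariant homomorphism $\bar\xi$. Push out the torsor $p^n\colon J\to J$ along $\bar\xi$, and pull it back to a component of $X_F$ by the Abel--Jacobi map at a rational base point. The result agrees with $\xi$ over $\bar F$, so it differs from $\xi$ by a constant class. Constant classes vanish on divisors of degree zero. Hence $\bar\xi_*\Kum(D)=\sum m_i\,y(b_i)^*\xi$, and Lemmas~\ref{lem:torsor}(ii) and \ref{lem:CM}(ii) give
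\begin{equation}\label{eq:val}
v\big(\bar\xi_*\Kum(D)\big)=\sum m_i\,g(b_i).
\end{equation}

Let $M$ be the largest quotient of $J[p^n]\otimes\cO$ on which $T_q$ $(q\nmid Np\ell)$, $U_p$ and $w$ act by the eigenvalues in \eqref{eq:eigen}. By Lemma~\ref{lem:torsor}(i), $\bar\xi$ factors through $M$. By fact (b) and the Chebotarev density theorem, Lemma~\ref{lem:BLR} applies, so $M=T\otimes M_0$. The element $\Fr_\ell^2$ acts trivially on $e_1\otimes M_0$ and by $\ell^2$ on $\cO_n(1)$. Thus $\bar\xi$ kills $e_1\otimes M_0$. Define $\mu\colon M_0\to\cO_n$ by $\bar\xi(e_2\otimes x)=\mu(x)\langle e_2,e_1\rangle$, and let $\pi$ be the map induced by $1\otimes\mu\colon M\to T/p^n$. Then $\langle\pi(-),e_1\rangle=\bar\xi$, and \eqref{eq:val} is the required formula.
\end{proof}

Fix a prime $q_0\equiv1\pmod p$ not dividing $N$, independently of $n$ and $\ell$. It differs from $\ell$ by \eqref{eq:adm}. The divisor
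\[
D=(T_{q_0}-q_0-1)\,y(\delta^n)
\]
has degree zero on each geometric component by fact (a). It is rational over $H_n$ by \eqref{eq:optimal} and Lemma~\ref{lem:CM}. Since $\chi$ is trivial modulo $p^n$ on $G_{H_n}$, we may define
\[
\kappa=\cores_{H_n/K}\big(\pi_*\Kum(D)\big)\in H^1(K,T/p^n\otimes\chi).
\]
Its restriction to $H_n$ is
\begin{equation}\label{eq:res}
\res_{H_n}\kappa=\sum_{\sigma\in\cG_n}\chi(\sigma)\,\pi_*\Kum(\sigma D).
\end{equation}

\subsection{The reciprocity law}

\begin{lemma}\label{lem:ell}
The class $\kappa$ is unramified outside $Ncp\ell$, and
\[
v\langle\res_F\kappa,e_1\rangle=(\lambda_{q_0}-q_0-1)\,\alpha^n\,\chi(\Theta_\infty)\quad\text{in }\cO_n .
\]
\end{lemma}
\begin{proof}
Outside $Ncp\ell$, the extension $H_n/K$ is unramified and $J$ has good reduction, so the first assertion follows from \eqref{eq:res}. Every element of $\cG_n$ is $\sigma_a$ for some $a$ with $a_\ell=1$, and then $\sigma_aD=(T_{q_0}-q_0-1)\,y(a\delta^n)$. As $H_n\subset F$, formula \eqref{eq:res} and Proposition~\ref{prop:pi} show that the left side equals $(\lambda_{q_0}-q_0-1)\sum\chi(\sigma_a)g(a\delta^n)$. Now apply Lemma~\ref{lem:g}.
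\end{proof}

\subsection{The local condition at $p$}
Let $\psi$ be the character of $G_{K_p}$ on $T^-\otimes\chi$. It is nontrivial, since its Hodge--Tate weights are $-r\pm j$. Fix $\sigma_0\in G_{K_p}$ with $\psi(\sigma_0)\neq1$, independently of $n$ and $\ell$.

\begin{lemma}\label{lem:p}
The image $\kappa^-$ of $\kappa$ in $H^1(K_p,T^-/p^n\otimes\chi)$ is killed by $\psi(\sigma_0)-1$.
\end{lemma}
\begin{proof}
The map $\pi$ factors through the projection of $\Ta_p(J)$ onto its largest direct summand $A$ on which $U_p$ is invertible and $w=(-1)^r$. Choose an inertia element $\tau\in G_{\Q_p}$ with $\epsilon(\tau)=-1$. It acts on $T^-$ by $(-1)^r$.

Suppose that $\Pi$ contributes to $A$ in the decomposition (c). The operators $\diag(z,1)$, for $z\in\Z_p^\times$, commute with $U_p$. So $\Pi^\cU$ contains a $U_p$-eigenvector with unit eigenvalue on which they act by a character $\omega$ of $(\Z/p^n\Z)^\times$, and $\omega(-1)=(-1)^r$. Extend $\omega$ to a finite order id\`ele class character unramified outside $p$. After twisting by $\omega^{-1}$, this vector has level $\Gamma_1(p^n)$ at $p$ and the same $U_p$-eigenvalue. Hence $\Pi\otimes\omega^{-1}$ corresponds to an ordinary eigenform. By the result of Wiles recalled in Section~\ref{sec:galois}, $V_\Pi|_{G_{\Q_p}}$ has a one-dimensional quotient $V_\Pi^-$ on which inertia acts by $\omega^{-1}\circ\epsilon$. In particular $\tau$ acts by $(-1)^r$ on $V_\Pi^-$. Since $\det V_\Pi=\epsilon$, it acts by $-(-1)^r$ on the kernel $V_\Pi^+$.

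Let $A^+\subset A$ be the kernel of $\tau+(-1)^r$. It spans the sum of the lines $V_\Pi^+$, so it is stable under $G_{\Q_p}$. The quotient $A^-=A/A^+$ is torsion free and is unramified over $\Q_p(\mu_{p^n})$. As $\tau$ acts by opposite signs on $A^+$ and on $T^-$, and $p$ is odd, the map $\Ta_p(J)\to T^-/p^n$ induced by $\pi$ factors through $A^-$.

Let $L=K_pH_n(\mu_{p^n})$, a finite abelian extension of $K_p$. The Kummer class of a point of $J(L)$ lies rationally in $H^1_f$ by \cite[Example 3.11]{BK90}, and so does its image in $H^1(L,A^-[1/p])$. For an unramified representation, $H^1_f$ is the group of unramified classes: it contains them, and it has the same dimension by \eqref{eq:BK}. The image of the Kummer class in $H^1(I_L,A^-)=\Hom(I_L,A^-)$ is therefore torsion, hence zero.

The inertia group $I_L$ contains $G_{K_p^\ab}$. By \eqref{eq:res}, the class $\kappa^-$ is thus inflated from the abelian group $\Gal(K_p^\ab/K_p)$. A central element acts trivially on the cohomology of a group, and here $\sigma_0$ acts by $\psi(\sigma_0)$. The lemma follows.
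\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume that $\chi(\Theta_\infty)\neq0$. By Proposition~\ref{prop:planes}, it is enough to show that $\Sel_\ord(K,W)=0$.

Suppose that this group has a nonzero element. After multiplying by a power of $p$, we can represent it by a cocycle $s\colon G_{K,S}\to T\otimes\chi^{-1}$ whose class comes from $H^1(K_p,T^+\otimes\chi^{-1})$ at $p$ and, by Lemma~\ref{lem:away}, is trivial at the other places of $S$. Let $\gamma$ be as in Lemma~\ref{lem:gamma}, and let $s_1\neq0$ be the $e_1$-coordinate of $s(\gamma^2)$.

Let $n\geq1$. The conditions
\[
\sigma\notin G_K,\qquad\rho(\sigma)\equiv\rho(\gamma)\pmod{p^n},\qquad s(\sigma^2)\equiv s(\gamma^2)\pmod{p^n}
\]
define an open neighbourhood of $\gamma$ in $G_{\Q,S}$. By Chebotarev's theorem it contains a Frobenius element $\Fr_\ell$ with $\ell\notin S$. Then $\ell$ is $n$-admissible, and Section~\ref{sec:ERL} provides a class $\kappa$. We compute the local invariants of $\kappa\cup s\in H^2(K,\cO_n(1))$.
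\begin{enumerate}[(i)]
\item At a place not dividing $p\ell$, either $s$ is trivial or both classes are unramified. The invariant is zero.
\item At $p$, the invariant depends on $\kappa$ only through $\kappa^-$, because $T^+$ is isotropic. By Lemma~\ref{lem:p} it is killed by $\psi(\sigma_0)-1$.
\item At $\ell$, the class of $s$ modulo $p^n$ is unramified. It is determined by $s(\Fr_\ell^2)$ modulo $(\Fr_\ell^2-1)(T/p^n)=\cO_ne_2$. So it equals $s_1\nu e_1$, where $\nu\colon G_F\to\Z/p^n\Z$ is the unramified homomorphism with $\nu(\Fr_\ell^2)=1$. By local class field theory, the invariant is $\pm s_1\,v\langle\res_F\kappa,e_1\rangle$.
\end{enumerate}
The invariants add up to zero. Since $\alpha$ is a unit, Lemma~\ref{lem:ell} gives
\[
(\psi(\sigma_0)-1)\cdot s_1\cdot(\lambda_{q_0}-q_0-1)\cdot\chi(\Theta_\infty)\equiv0\pmod{p^n}.
\]
The four factors are nonzero elements of $\cO$ which do not depend on $n$. For large $n$ this is a contradiction. Hence $\Sel_\ord(K,W)=0$, and Theorem~\ref{thm:main} is proved.\qed

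\end{document}
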